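\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Err}{\mathfrak E}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Optimal error estimates for the memory equation of a viscous fluid containing small elastic particles}
\author{Claude}
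\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an incompressible viscous fluid containing about $\ep^{-3}$ heavy elastic particles of size $r\ll\ep$. For periodic arrays, Casado-D\'{\i}az and Hormigo-Molina obtained a Stokes system with memory in the limit, on bounded time intervals and without a rate. We remove the periodicity and estimate the error in operator norm, for all values of $\gamma=r/\ep^3$.

For a periodic array starting from rest, the $L^2$ error is of order $\min\{1,\gamma\}(\ep^2+r)+(r/\ep)^3$, and none of the three terms can be improved. If $\gamma$ is bounded, the estimate holds on the whole half-line $t>0$, with the optimal rate $r/\ep$. For $N$ independent random particles of critical size, the optimal rate is $N^{-1/2}$. When the particles are not uniformly distributed, conservation of their total volume adds to the memory a term which is nonlocal in space.
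\end{abstract}

\section{Introduction}

Small heavy particles suspended in a viscous fluid vibrate, and they give back with a delay the momentum that they receive. At the macroscopic scale this produces a memory term in the Stokes system. In this paper we determine how accurate the resulting model is, and we show that it does not require a periodic arrangement of the particles.

\medskip
For rigid obstacles with prescribed velocity, the theory goes back to Cioranescu and Murat \cite{CM} and Allaire \cite{All}. Jing, Lu and Prange \cite{JLP} give error estimates in all the periodic regimes. Non-periodic configurations are treated in \cite{GH,MH}, and norm-resolvent estimates for the Laplacian are proved in \cite{KP}. For $N$ independent spheres of critical size, H\"ofer and Jansen \cite{HJ} obtain the rate $N^{-\beta}$ for every $\beta<1/2$, together with a central limit theorem. These problems are stationary. Memory effects due to inclusions of critical size were found by Bellieud \cite{Bel1,Bel2} for heavy inclusions, and by D\'{\i}az, G\'omez-Castro, Shaposhnikova and Zubova \cite{DGSZ} for dynamic boundary conditions.

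\medskip
The closest work is that of Casado-D\'{\i}az and Hormigo-Molina \cite{CH}, who introduced the model studied here. Their particles have size $r$, density of order $\ep^3/r^3$ and stiffness of order $\ep^3/r$, and they form an array of period $\ep$. By periodic unfolding, they pass to the limit on a bounded time interval in the three regimes $r/\ep^3\to0$, $r/\ep^3\to\gamma\in(0,\infty)$ and $r/\ep^3\to\infty$. We know of no error estimate and no non-periodic result for this model.

\medskip
Our main result, Theorem \ref{main}, applies to every configuration in which the centres are at distance at least $8r$ from each other and $4r$ from the boundary. It bounds the operator norm of the difference between the microscopic and the effective solution operators, in terms of negative Sobolev norms of the fluctuation of the particle density. With $\gamma=r/\ep^3$, it gives the following rates for the velocity in $L^2$ of space and time:
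\[
\begin{array}{ll}
\min\{1,\gamma\}(\ep^2+r)+(r/\ep)^3&\text{periodic array, bounded time intervals, all }r\ll\ep,\\[2pt]
r/\ep&\text{periodic array, }t\in(0,\infty),\ \gamma\text{ bounded},\\[2pt]
N^{-1/2}&\text{independent positions, }t\in(0,\infty),\ \gamma\text{ fixed}.
\end{array}
\]
Theorem \ref{opt} gives matching lower bounds, in exponentially weighted norms for the first line. These results concern $C^2$ domains and systems initially at rest. Theorem \ref{data} treats arbitrary data of finite energy. It gives a rate in $C^2$ domains, and convergence for non-periodic configurations in Lipschitz domains.

The effective equation also has a new term. Each particle can change its volume, but the total volume is fixed. The Lagrange multiplier of this constraint is a uniform pressure, which couples distant particles (Remark \ref{twoscale}).

\medskip
We work with the Laplace transform in time. The elastic equation is solved exactly in each particle, so the error is controlled by the viscous dissipation alone, uniformly with respect to the frequency. Three classical ideas enter the proof: truncated exterior correctors as in \cite{All,CM}, with radii adapted to each particle as in \cite{GH}; the Rellich identity behind hidden regularity \cite{Lio}, which \cite{CH} also uses for $\gamma=\infty$; and the Aubin--Nitsche duality argument.

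\subsection*{Organization of the paper}
Section 2 fixes the notation, and Section 3 describes the microscopic and effective problems. Section 4 contains the estimates for the cell problems. The homogenization theorems are proved in Section 5, and their optimality in Section 6.

\section{Notation}
\begin{itemize}
\item Functions may be complex valued. The products $a\cdot b$ and $\xi:\xi'$ are bilinear, without conjugation. We do not distinguish spaces of scalar and vector functions.
\item $e(u)$ is the symmetric gradient, $\one_U$ is the indicator function of $U$, and $e_1,e_2,e_3$ is the canonical basis.
\item $\|\cdot\|_U$ is the norm of $L^2(U)$, and $\|\cdot\|=\|\cdot\|_\Om$.
\item $D^{1,2}=\{u\in L^6(\R^3):\nabla u\in L^2(\R^3)\}$.
\item For $\sigma\ge0$, $\|u\|_{\sigma,U}^2=\int_0^\infty e^{-2\sigma t}\|u(t)\|_U^2\,dt$. The choice $\sigma=1/T$ controls the norm of $L^2((0,T)\times U)$.
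\item $a\lesssim b$ and $a=O(b)$ mean $|a|\le Cb$. Unless otherwise stated, $C$ depends only on the fixed data $\Om,\cO,A,\rho^s,\rho^l,\mu,\Lambda$ introduced below.
\item For random variables, $a_N=O_P(b_N)$ means that $a_N/b_N$ is bounded in probability.
\end{itemize}

\section{Problem setting}

Let $\Om\subset\R^3$ be a bounded connected Lipschitz open set. Let $\cO$ be a Lipschitz open set with $\overline\cO\subset(-\frac12,\frac12)^3$ and with connected exterior $\cO^c=\R^3\setminus\overline\cO$. We fix constants $\rho^l,\mu>0$, a symmetric positive definite tensor $A$ acting on symmetric matrices, and a positive function $\rho^s\in C^1(\overline\cO)$. In \cite{CH}, $\rho^s$ is constant.

Given $0<r<\ep\le1$ and $x_1,\dots,x_N\in\Om$, we put
\[
\cO_i=x_i+r\cO,\quad \Om^s=\bigcup_i\cO_i,\quad \Om^l=\Om\setminus\overline{\Om^s},\quad \gamma=\frac r{\ep^3},\quad \eta=\frac r\ep,
\]
\[
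d_i=\min\Big\{\frac\ep2,\ {\rm dist}(x_i,\partial\Om),\ \frac12\min_{j\ne i}|x_i-x_j|\Big\},\qquad B_i=B(x_i,d_i).
\]
The macroscopic number density is a measurable function $n$ on $\Om$. Our standing assumptions are
\begin{equation}\label{hyp}
d_i\ge4r,\qquad \Lambda^{-1}\le N\ep^3\le\Lambda,\qquad 0\le n\le\Lambda,\qquad \int_\Om n\ge\Lambda^{-1}.
\end{equation}
The balls $B_i$ are disjoint. With $n_\ep=\ep^3\sum_i|B_i|^{-1}\one_{B_i}$, we measure the configuration by
\[
D=\|n_\ep-n\|_{(H^2\cap H^1_0)(\Om)'}+({\rm osc}\,n)\Big|\int_\Om(n_\ep-n)\Big|,\quad
E=\|n_\ep-n\|_{H^{-1}(\Om)},\quad J=\ep^6\sum_id_i^{-3}.
\]
Note that $J=\frac{4\pi}3\|n_\ep\|^2\gtrsim1$. For a function $u$ on $\Om$, we write $u_i$ for its mean on $B_i$, and
\[
\hat u_i(y)=u(x_i+ry),\qquad \av u=\frac{\int_\Om nu}{\int_\Om n},\qquad \av u_\ep=\frac{\int_\Om n_\ep u}{\int_\Om n_\ep}=\frac1N\sum_iu_i .
\]

The displacement $u_\ep$, the fluid velocity $v_\ep$ and the pressure $p_\ep$ solve, for $t>0$,
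\begin{equation}\label{micro}
\begin{cases}
\eta^{-3}\rho^s\big(\frac{x-x_i}r\big)\partial_t^2u_\ep-\gamma^{-1}\dv Ae(u_\ep)=f&\text{in }\cO_i,\\
\rho^l\partial_tv_\ep-\mu\Delta v_\ep+\nabla p_\ep=f,\quad\dv v_\ep=0&\text{in }\Om^l,\\
\partial_tu_\ep=v_\ep,\quad\gamma^{-1}Ae(u_\ep)\nu=(2\mu e(v_\ep)-p_\ep I)\nu&\text{on }\partial\cO_i,\\
v_\ep=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
Here $\nu$ points out of the particles. For data of finite energy there is a unique weak solution, and it satisfies the energy identity \cite[Theorem 3.1]{CH}. A variable $\rho^s$ only changes the weight in the kinetic energy.

For $\re\lambda>0$ let $\cW=\{w\in H^1_0(\Om):\dv w=0\text{ in }\Om^l\}$ and
\begin{align*}
b(w,\varphi)&=\int_\cO\big(\lambda\rho^sw\cdot\varphi+\lambda^{-1}Ae(w):e(\varphi)\big)dy,\\
a(w,\varphi)&=\int_{\Om^l}\big(\lambda\rho^lw\cdot\varphi+2\mu e(w):e(\varphi)\big)dx+\ep^3\sum_ib(\hat w_i,\hat\varphi_i).
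\end{align*}
Both forms are symmetric, and
\begin{equation}\label{coer}
\re b(w,\bar w)\ge0,\qquad\re a(w,\bar w)\ge2\mu\|e(w)\|^2_{\Om^l}.
\end{equation}
Suppose that the initial data vanish and that $f=0$ in $\Om^s$. Then the Laplace transform $w\in\cW$ of the velocity $\partial_tu_\ep\one_{\Om^s}+v_\ep\one_{\Om^l}$ solves $a(w,\varphi)=\int_{\Om^l}f\cdot\varphi$ for all $\varphi\in\cW$, where $f$ also denotes its transform. We write $w=\cS_\ep(\lambda)f$.

\medskip
The effective equation uses two cell problems. Put $\Phi(\varphi)=\int_{\partial\cO}\varphi\cdot\nu$ and
\[
\cV=\{\varphi\in D^{1,2}:\dv\varphi=0\text{ in }\cO^c\},\qquad\cV^0=\{\varphi\in\cV:\Phi(\varphi)=0\}.
\]
For $\xi\in\mathbb C^3$, let $Z_\xi\in\cV$ and $W_\xi=\xi-Z_\xi$ be determined by
\begin{equation}\label{cell}
2\mu\gamma\int_{\cO^c}e(Z_\xi):e(\varphi)=b(W_\xi,\varphi)\qquad\forall\varphi\in\cV.
\end{equation}
Define $Z^0_\xi$ and $W^0_\xi$ in the same way, with $\cV^0$ in place of $\cV$. Finally, let $W^\infty_\xi\in\xi+H^1_0(\cO)$ satisfy $b(W_\xi^\infty,\varphi)=0$ for all $\varphi\in H^1_0(\cO)$. These problems are well posed by Korn's inequality and the Lax--Milgram theorem. We define the matrix $M=M(\lambda)$ by
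\[
M\xi=\lambda\int_\cO\rho^sW_\xi\,dy,\qquad\text{that is,}\qquad M\xi\cdot\xi'=b(W_\xi,\xi'),
\]
and similarly $M^0$ and $M^\infty$. They are holomorphic in $\lambda$. The memory operator has the symbol
\[
\cM v=M(v-\av v)+M^0\av v,
\]
and the effective problem, with zero initial data, is
\begin{equation}\label{eff}
\rho^l\partial_tv+n\,\cM(\partial_t)v-\mu\Delta v+\nabla p=f,\quad\dv v=0\ \text{ in }\Om,\qquad v=0\ \text{ on }\partial\Om.
\end{equation}
It depends on $\ep$ and $r$ only through $\gamma$. Its Laplace transform reads $a_0(v,\varphi)=\int_\Om f\cdot\varphi$ for all solenoidal $\varphi\in H^1_0(\Om)$, where
\[
a_0(v,\varphi)=\int_\Om\big(\lambda\rho^lv\cdot\varphi+2\mu e(v):e(\varphi)+n\cM v\cdot\varphi\big).
\]
We write $v=\cS(\lambda)f$.

\begin{remark}\label{twoscale}
Equation \eqref{eff} results from eliminating $(\hat u,\hat v,\hat p,P)$ in the two-scale system
\[
\begin{cases}
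\rho^l\partial_tv+n\,\partial_t^2\int_\cO\rho^s\hat u\,dy-\mu\Delta v+\nabla p=f,\quad\dv v=0&x\in\Om,\\
\rho^s\partial_t^2\hat u-\dv_yAe_y(\hat u)=0&y\in\cO,\\
-\mu\Delta_y\hat v+\nabla_y\hat p=0,\quad\dv_y\hat v=0,\quad(\hat v,\hat p)\to(v,0)\text{ as }|y|\to\infty&y\in\cO^c,\\
\partial_t\hat u=\hat v,\quad Ae_y(\hat u)\nu=\gamma(2\mu e_y(\hat v)-\hat pI)\nu+P(t)\nu&y\in\partial\cO,\\
\int_\Om n\,\Phi(\partial_t\hat u)\,dx=0.
\end{cases}
\]
The last line reflects the identity $\sum_i\Phi(\hat w_i)=0$, valid for all $w\in\cW$. The individual fluxes need not vanish.

If $n$ is constant, then $\av v=0$, so $\cM=M$ and $P=0$. We then recover the differential system of \cite[Theorem 5.4]{CH} with particles initially at rest. For other densities or initial data, the multiplier $P$ must be kept. Remark \ref{last} gives a particle with $M^0\ne M$. We also note that $M$ is bounded as $\lambda\to+\infty$ by Lemma \ref{lcell}. Hence \eqref{eff} has no instantaneous added mass, unlike the closed equation stated in \cite[Theorem 5.8]{CH}.
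\end{remark}

\section{A priori estimates}

We use the following facts on the divergence equation. On a bounded connected Lipschitz set there is a linear operator $\mathcal B$ with $\dv\mathcal Bh=h$ for $h$ of zero mean. It is bounded from $L^q$ to $W^{1,q}_0$ for $1<q<\infty$. Its kernel is $O(|x-y|^{-2})$, so it is also bounded from $L^1$ to $L^{6/5}$ \cite{ADM}. Moreover, every $h\in L^2(\cO^c)$ is the divergence of a field of $D^{1,2}$ which vanishes in $\cO$ and has norm $\lesssim\|h\|_{\cO^c}$ \cite[Chapter III]{Gal}.

Set $B_i'=B(x_i,2r)$ and $\Theta=J^{1/2}(\eta^3+r^2)$.

\begin{lemma}\label{lgeo}
\textup{(a)} The restriction to $\Om^l$ of $w\in H^1_0(\Om)$ has a linear extension $\tilde w\in H^1_0(\Om)$ with $\|\nabla\tilde w\|\lesssim\|e(w)\|_{\Om^l}$. Likewise, the restriction to $\cO^c$ of $Z\in D^{1,2}$ has an extension $\tilde Z\in D^{1,2}$ with $\|\nabla\tilde Z\|_{\R^3}\lesssim\|e(Z)\|_{\cO^c}$.

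\textup{(b)} For $u\in H^1(\Om)$, \ $\|u\|^2_{\cup B_i'}+r^3\sum_i|u_i|^2\lesssim\Theta\|u\|_{H^1}^2$.

\textup{(c)} If $u\in H^1(B_i')$ is solenoidal, there is a solenoidal $\Pi_iu\in H^1_0(B_i')$, linear in $u$ and equal to $u$ in $B(x_i,r)$, such that
\[
\|\nabla\Pi_iu\|\lesssim\|\nabla u\|_{B_i'}+r^{-1}\|u\|_{B_i'},\qquad\|\Pi_iu\|_{L^q}\lesssim\|u\|_{L^q(B_i')}\quad(q=6/5,\,2).
\]
\end{lemma}

\begin{proof}
(a) On $B(0,1)\setminus\overline\cO$, subtract the closest rigid motion, apply Korn's inequality, extend to $B(0,1)$ and add the rigid motion back. This controls the symmetric gradient of the extension, and the estimate is invariant under scaling. Korn's inequality in $H^1_0(\Om)$ or $D^{1,2}$ finishes the proof.

(b) The H\"older and Sobolev--Poincar\'e inequalities give $\|u-u_i\|_{B_i'}\lesssim r\|\nabla u\|_{B_i}$. Moreover, $r^3\sum|u_i|^2\le\eta^3\int n_\ep|u|^2\lesssim\eta^3J^{1/2}\|u\|_{L^4}^2$.

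(c) Take $\Pi_iu=\theta u-\mathcal B(\nabla\theta\cdot u)$, where $\theta$ is a cut-off between the radii $r$ and $2r$, and $\mathcal B$ acts on the corresponding annulus.
\end{proof}

From now on we fix $\sigma\ge0$, assume $\re\lambda>\sigma$, and put
\begin{equation}\label{defm}
m=\min\{\gamma,\,1+1/\sigma\}\qquad(m=\gamma\text{ if }\sigma=0).
\end{equation}
The constants in (a) and (b) below do not depend on $\lambda$ or $\gamma$.

\begin{lemma}\label{lcell}
Let $(Z,W,M)$ stand for either $(Z_\xi,W_\xi,M)$ or $(Z^0_\xi,W_\xi^0,M^0)$.

\textup{(a)} $M$ is symmetric, $\re M\xi\cdot\bar\xi\ge0$ and $|M|\lesssim m$.

\textup{(b)} There are $Q\in L^2(\cO^c)$ and $P\in\mathbb C$, linear in $\xi$ and with $P=0$ in the first case, such that
\begin{equation}\label{cellQ}
b(W,\varphi)=\gamma\int_{\cO^c}(2\mu e(Z)-QI):\nabla\varphi+P\,\Phi(\varphi)\qquad\forall\varphi\in D^{1,2}.
\end{equation}
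They satisfy
\begin{equation}\label{decay}
\|\nabla Z\|_{\cO^c}+\|Q\|_{\cO^c}\lesssim\frac{m|\xi|}\gamma,\qquad
\frac{|Z|}{|y|}+|\nabla Z|+|Q|\lesssim\frac{m|\xi|}{\gamma|y|^2}\quad(|y|\ge2).
\end{equation}

\textup{(c)} $|M-M^\infty|\lesssim(1+1/\re\lambda)^2\gamma^{-1}$. For fixed real $\lambda>0$, the function $W\in H^1(\cO)$ is continuous in $\gamma\in[0,\infty]$, with value $0$ at $\gamma=0$ and $W^\infty_\xi$ at $\gamma=\infty$. Also $M\ge c_\lambda\min\{1,\gamma\}I$, with $c_\lambda>0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Fix a smooth compactly supported solenoidal field $\zeta_\xi$, linear in $\xi$ and equal to $\xi$ in $\cO$. Testing \eqref{cell} with $\zeta_{\xi'}$ and $Z_{\xi'}$ gives
\begin{equation}\label{Mid}
M\xi\cdot\xi'=2\mu\gamma\int_{\cO^c}e(Z):e(\zeta_{\xi'})=2\mu\gamma\int_{\cO^c}e(Z):e(Z_{\xi'})+b(W,W_{\xi'}).
\end{equation}
Thus $M$ is symmetric. Testing with $\zeta_{\bar\xi}$ and $\bar Z$ gives in the same way
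\begin{equation}\label{Men}
M\xi\cdot\bar\xi=2\mu\gamma\|e(Z)\|_{\cO^c}^2+b(W,\bar W).
\end{equation}
Hence $\re M\xi\cdot\bar\xi\ge0$, $|M\xi|\lesssim\gamma\|e(Z)\|_{\cO^c}$ and $\|e(Z)\|_{\cO^c}\lesssim|\xi|$.

\emph{Step 2.} Put $\alpha=\re\lambda$. We claim that
\begin{equation}\label{hidden}
|b(W^\infty_\xi,\varphi)|\lesssim(1+1/\alpha)\,|\xi|\,\|e(\varphi)\|_{\cO^c}\qquad\forall\varphi\in D^{1,2}.
\end{equation}
The left side depends only on the trace of $\varphi$ on $\partial\cO$. By Lemma \ref{lgeo}(a), it suffices to prove the bound with $\|\varphi\|_{H^1(\cO)}$ on the right.

There are smooth open sets $\cO^j$ exhausting $\cO$ and a smooth vector field $\omega$ with $\omega\cdot\nu\ge c>0$ on every $\partial\cO^j$ \cite[Theorem 1.12]{Ver}. By the divergence theorem, $|\partial\cO^j|\lesssim1$ and $\|\varphi\|_{\partial\cO^j}\lesssim\|\varphi\|_{H^1(\cO)}$. Let $U\in H^2(\cO^j)$ solve
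\[
\lambda^2\rho^sU=\dv Ae(U)\ \text{ in }\cO^j,\qquad U=\xi\ \text{ on }\partial\cO^j.
\]
Put $t=\lambda^{-1}Ae(U)\nu$ and $H=\int_{\cO^j}\big(\rho^s|U|^2+|\lambda|^{-2}Ae(U):e(\bar U)\big)$. Multiplying the equation by $\lambda^{-1}\bar U$ gives $\alpha H\lesssim|\xi|\,\|t\|_{\partial\cO^j}$. Korn's inequality for $U-\xi$ gives $\|\nabla U\|_{\cO^j}^2\lesssim|\lambda|^2H$.

Now multiply by $(\omega\cdot\nabla)\bar U$ and take real parts. Since $\nabla U=\partial_\nu U\otimes\nu$ on the boundary, we get
\[
\frac12\int_{\partial\cO^j}(\omega\cdot\nu)Ae(U):e(\bar U)=\re\Big(\lambda^2\int_{\cO^j}\rho^sU\cdot(\omega\cdot\nabla)\bar U\Big)+O(|\lambda|^2H).
\]
The real part of the last integral is $\frac12\int\rho^s\omega\cdot\nabla|U|^2=O(|\xi|^2+H)$. Its imaginary part is $O(|\lambda|H)$, and $|{\rm Im}\,\lambda^2|\le2\alpha|\lambda|$. Therefore
\[
\|t\|^2_{\partial\cO^j}\lesssim|\xi|^2+(1+\alpha)H\lesssim|\xi|^2+(1+1/\alpha)|\xi|\,\|t\|_{\partial\cO^j},
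\]
so that $\|t\|_{\partial\cO^j}\lesssim(1+1/\alpha)|\xi|$. Extended by $\xi$, the functions $U$ are Galerkin approximations of $W^\infty_\xi$, and they converge to it in $H^1(\cO)$. Hence $\int_{\partial\cO^j}t\cdot\varphi\to b(W^\infty_\xi,\varphi)$, and \eqref{hidden} follows.

\emph{Step 3.} The field $Z'$ equal to $Z$ in $\cO^c$ and to $W_\xi^\infty-W$ in $\cO$ belongs to the same space as $Z$. Testing \eqref{cell} with $\bar Z'$ gives
\[
2\mu\gamma\|e(Z)\|^2_{\cO^c}+b(Z',\bar Z')=b(W_\xi^\infty,\bar Z').
\]
By \eqref{hidden},
\begin{equation}\label{Zp}
\gamma\|e(Z)\|_{\cO^c}\lesssim(1+1/\alpha)|\xi|,\qquad\re b(Z',\bar Z')\lesssim(1+1/\alpha)^2\gamma^{-1}|\xi|^2 .
\end{equation}
With Step 1, this proves (a) and the bound for $\|\nabla Z\|_{\cO^c}$.

The map $\varphi\mapsto(\dv\varphi|_{\cO^c},\Phi(\varphi))$ sends $D^{1,2}$ onto $L^2(\cO^c)\times\mathbb C$, which yields \eqref{cellQ}. Testing with a field that vanishes in $\cO$ and has divergence $\bar Q$ gives $\|Q\|_{\cO^c}\lesssim\|e(Z)\|_{\cO^c}$. Next, multiply $(Z,Q)$ by a cut-off equal to $0$ for $|y|\le1$ and to $1$ for $|y|\ge3/2$. The result solves a Stokes system in $\R^3$ whose force and divergence are supported in this annulus and have $L^1$ norm $O(m|\xi|/\gamma)$. The fundamental solution gives the pointwise bounds in \eqref{decay}.

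\emph{Step 4.} We have $b(Z',\varphi)=0$ for $\varphi\in H^1_0(\cO)$. Thus $(M^\infty-M)\xi\cdot\xi'=b(Z',W^\infty_{\xi'})$, and \eqref{hidden}, \eqref{Zp} give the first assertion of (c). For fixed real $\lambda$, $b(u,\bar u)^{1/2}$ is equivalent to the norm of $H^1(\cO)$. Continuity at $\gamma=\infty$ follows from \eqref{Zp}, and continuity at $\gamma=0$ from \eqref{Men} and $|M|\lesssim\gamma$. Elsewhere it follows from coercivity. The lower bound for $M$ is a consequence of \eqref{Men} and $|\xi|\lesssim\|Z\|_{\partial\cO}+\|W\|_{\partial\cO}$.
\end{proof}

Since
\[
\int_\Om n\cM v\cdot\varphi=\int_\Om n\,M(v-\av v)\cdot(\varphi-\av\varphi)+\Big(\int_\Om n\Big)M^0\av v\cdot\av\varphi,
\]
the form $a_0$ is symmetric and $\re a_0(v,\bar v)\ge2\mu\|e(v)\|^2$. Hence $v=\cS f$ exists and $\|v\|_{H^1}\lesssim\|f\|$.

Suppose that $\Om$ is of class $C^2$. The Stokes operator is positive and self-adjoint, and it has $H^2\times H^1$ regularity \cite[Theorem IV.6.1]{Gal}. Moving $n\cM v$ to the right-hand side and taking $p$ of zero mean, we obtain
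\begin{equation}\label{reg}
X:=\|v\|_{H^2}+\|p\|_{H^1}+|\lambda|\,\|v\|\lesssim(1+m)\|f\|.
\end{equation}

\section{The homogenization results}

Let $\Err_\sigma$ be the smallest constant such that
\[
\|v_\ep-v\|_{\sigma,\Om^l}\le\Err_\sigma\|f\|_{\sigma,\Om^l}
\]
for all forces $f$ vanishing in $\Om^s$, where $v_\ep$ and $v$ solve \eqref{micro} and \eqref{eff} with zero initial data. By the Paley--Wiener theorem,
\begin{equation}\label{PW}
\Err_\sigma=\sup_{\re\lambda>\sigma}\|\cS_\ep(\lambda)-\cS(\lambda)\|_{L^2(\Om^l)\to L^2(\Om^l)}.
\end{equation}
With $m$ given by \eqref{defm}, we define
\[
\delta=m(D^2+E^2)+J^{3/2}\big(m(\ep^2+r)+\eta^3\big),\qquad\vartheta=(1+m)\delta^{1/2}.
\]

\begin{theorem}\label{main}
Let $\Om$ be of class $C^2$. For every configuration satisfying \eqref{hyp} and every $\sigma\ge0$,
\[
\Err_\sigma\le C(1+m)^4\,(mD+\delta),
\]
where $C$ depends only on $\Om,\cO,A,\rho^s,\rho^l,\mu,\Lambda$.
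\end{theorem}

The proof relies on the construction of an approximate solution, which is valid in Lipschitz domains. We will use the bilinear form
\[
L(v,u)=\int_\Om(n_\ep-n)Mv\cdot u+(M^0-M)\av v_\ep\cdot\int_\Om n_\ep u-(M^0-M)\av v\cdot\int_\Om nu .
\]

\begin{proposition}\label{approx}
Let $v\in H^2\cap H^1_0(\Om)$ be solenoidal and let $p\in H^1(\Om)$. Define $X$ as in \eqref{reg}, and put $F=\lambda\rho^lv-\mu\Delta v+\nabla p+n\cM v$. There are $c,k\in H^1_0(\Om)$ and $V\in\cW$ such that
\[
V=v-c-k\ \text{ in }\Om^l,\qquad\hat V_i=W_i:=W_{v_i-\av v_\ep}+W^0_{\av v_\ep}\ \text{ in }\cO,\qquad\|c+k\|\lesssim\vartheta^2X.
\]
The residual $R(w)=a(V,w)-\int_{\Om^l}F\cdot w$ satisfies
\begin{equation}\label{first}
|R(w)|\lesssim\vartheta X\|e(w)\|_{\Om^l}\qquad\forall w\in\cW.
\end{equation}
If $F=0$ in $\Om^s$, and $V^*,X^*$ are associated with a second pair $(v^*,p^*)$, then
\begin{equation}\label{second}
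|R(V^*)-L(v,v^*)|\lesssim\vartheta^2XX^*,\qquad|L(v,v^*)|\lesssim mDXX^*.
\end{equation}
\end{proposition}

\begin{proof}
Put $\kappa=(1+m)J^{3/4}(\eta^3+r\ep)^{1/2}$. We have $r\ep=\eta\ep^2\le m\ep^2$ and $(\eta^3+r\ep)/\gamma=r^2+\ep^4$. Therefore
\begin{equation}\label{par}
\kappa+m\ep J^{1/2}\lesssim\vartheta,\qquad m\gamma^{-1/2}\kappa+(1+m)m\ep^2+rmJ^{1/2}\lesssim\vartheta^2,\qquad r+(1+m)(J\Theta)^{1/2}\lesssim\kappa .
\end{equation}
By homogeneity we may assume $X=X^*=1$.

\emph{Step 1. The corrector $c$.} Let
\[
Z_i=Z_{v_i-\av v_\ep}+Z^0_{\av v_\ep},\qquad s_i=m(|v_i|+|\av v_\ep|),
\]
and let $Q_i$ be the pressure of $Z_i$. Then $W_i=v_i-Z_i$ and $s_i\lesssim m\|v\|_{L^\infty}\lesssim m$. The triple $(W_i,Z_i,Q_i)$ satisfies \eqref{cellQ} with a constant $P$ \emph{independent of $i$}. Since $\sum(v_i-\av v_\ep)=0$, we also have $\sum\Phi(Z_i)=0$.

With $y=(x-x_i)/r$, put $z_i(x)=\tilde Z_i(y)$ and $\tau_i(x)=r^{-1}(2\mu e(Z_i)-Q_iI)(y)$. By \eqref{decay},
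\[
\frac{|z_i|}{|x-x_i|}+|\nabla z_i|+|\tau_i|\lesssim\frac{\ep^3s_i}{|x-x_i|^2}\quad\text{outside }B_i',
\]
\[
r^{-1}\|z_i\|_{B_i'}+\|\nabla z_i\|_{\R^3}+\|\tau_i\|_{\R^3\setminus\cO_i}\lesssim\ep^3s_ir^{-1/2}.
\]
Let $U_i=\{d_i/2<|x-x_i|<d_i\}$. Take $\theta_i\in C_c^\infty(B_i)$ equal to $1$ in $B(x_i,d_i/2)$, with $|\nabla\theta_i|\lesssim1/d_i$. With $\mathcal B$ acting on $U_i$, define
\[
h_i=r^2\Phi(Z_i)|U_i|^{-1}\one_{U_i},\qquad c_i=\theta_iz_i-\mathcal B(\nabla\theta_i\cdot z_i+h_i),\qquad c=\sum c_i,\qquad h=\sum h_i.
\]
The argument of $\mathcal B$ has zero mean by the divergence theorem. We have $\dv c=-h$ in $\Om^l$, $\int h=0$, and $|r^2\Phi(Z_i)|\lesssim r\ep^3s_i$. Moreover,
\begin{equation}\label{ci}
\|c_i\|\lesssim\ep^3s_id_i^{1/2},\qquad\|\nabla c_i\|\lesssim\ep^3s_ir^{-1/2},\qquad\|\nabla c_i\|_{U_i}+\|\tau_i\|_{U_i}\lesssim\ep^3s_id_i^{-1/2}.
\end{equation}
We now sum over $i$. To control the dependence on $\lambda$, we use
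\[
|\lambda v_i|^2\lesssim d_i^{-3}\|\lambda v\|_{B_i}^2,\qquad\ep^3\sum|\lambda v_i|\le\int n_\ep|\lambda v|\lesssim J^{1/2},\qquad\ep^6d_i^{-2}\le\ep^2J^{2/3}.
\]
The result is
\begin{equation}\label{cest}
\|c\|\lesssim m\ep^2,\quad\|\nabla c\|\lesssim m\gamma^{-1/2},\quad\|\lambda c\|\lesssim m\ep J^{1/2},\quad\|h\|+\|\lambda h\|_{L^1}\lesssim rmJ^{1/2}.
\end{equation}

\emph{Step 2. The corrector $k$.} Let $\psi=\mathcal Bh$, with $\mathcal B$ acting on $\Om$. This field is solenoidal in each $B_i'$. Set
\[
k'=\sum\Pi_i(v-v_i),\qquad k''=\psi-\sum\Pi_i\psi,\qquad k=k'+k''.
\]
Then $\dv k=h$, and $k=v-v_i$ in $B(x_i,r)$. So $v-c-k$ is solenoidal in $\Om^l$, and its trace on $\partial\cO_i$ is that of $W_i$. This defines $V\in\cW$.

The Sobolev inequality on $B_i$ gives $|v-v_i-(\nabla v)_i(x-x_i)|\lesssim d_i^{1/2}\|\nabla^2v\|_{B_i}$. Hence
\[
\|\nabla\Pi_i(v-v_i)\|\lesssim\|\nabla v\|_{B_i'}+r^{3/2}|(\nabla v)_i|+(r\ep)^{1/2}\|\nabla^2v\|_{B_i}.
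\]
Lemma \ref{lgeo}(b),(c) also gives $\|\nabla k''\|\lesssim r^{-1}\Theta^{1/2}\|h\|$. Using \eqref{par} and \eqref{cest}, we obtain
\begin{equation}\label{kest}
\begin{gathered}
\|\nabla k'\|\lesssim\kappa,\qquad\|k'\|\lesssim r\kappa,\qquad\|\lambda k'\|\lesssim1,\\
\|\nabla k''\|\lesssim\kappa\|v\|_{L^\infty},\qquad\|k''\|+\|\lambda k''\|_{L^{6/5}}\lesssim rmJ^{1/2}\lesssim\kappa .
\end{gathered}
\end{equation}
In particular, $\|c\|+\|k\|\lesssim\vartheta^2$.

\emph{Step 3. A formula for the residual.} Let $w\in\cW$. Test \eqref{cellQ} with the rescaling of $\theta_iw$ and sum over $i$. The terms containing $P$ cancel, because $\sum\Phi(\hat w_i)=0$. Thus
\[
\ep^3\sum b(W_i,\hat w_i)=\sum\int_{B_i\setminus\cO_i}\tau_i:\nabla(\theta_iw).
\]
In $B(x_i,d_i/2)\setminus\cO_i$ the integrand equals $2\mu e(c_i):e(w)$. This leads us to define
\[
G_i(u)=\int_{U_i}\big(\tau_i:\nabla(\theta_iu)-2\mu e(c_i):e(u)\big).
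\]
For a constant $\xi$, \eqref{cellQ} gives $G_i(\xi)=\ep^3K_i\cdot\xi$, where $K_i=Mv_i+(M^0-M)\av v_\ep$. By \eqref{ci},
\begin{equation}\label{Gi}
|G_i(u)|\lesssim m\ep^3d_i^{-1/2}\big(\|\nabla u\|_{U_i}+d_i^{-1}\|u\|_{U_i}\big).
\end{equation}
Let $u\in H^1_0(\Om)$ be any field equal to $w$ in $\Om^l$, and put $\tau=2\mu e(v)-pI$. Testing the definition of $F$ with $u$, we find $R(w)=I(u):=I_1(u)+\dots+I_5(u)$, where
\begin{align*}
I_1(u)&=\ep^3\sum K_i\cdot u_i-\int_\Om n\cM v\cdot u,& I_2(u)&=\sum G_i(u-u_i),\\
I_3(u)&=\int_{\Om^s}\big((F-\lambda\rho^lv)\cdot u-\tau:\nabla u\big),& I_4(u)&=-\lambda\rho^l\int_{\Om^l}(c+k)\cdot u,\\
I_5(u)&=-2\mu\int_{\Om^l}e(k):e(u).
\end{align*}
These expressions make sense for every $u\in H^1_0(\Om)$.

\emph{Step 4. Proof of \eqref{first}.} We have
\[
I_1(u)=L(v,u)-\sum\int_{B_i}n_\ep M(v-v_i)\cdot(u-u_i).
\]
By the Poincar\'e and H\"older inequalities, the sum is bounded by
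\begin{equation}\label{I1}
Cm\ep^3\sum\|\nabla v\|_{L^6(B_i)}\|\nabla u\|_{B_i}\lesssim m\ep^3N^{1/3}\|\nabla u\|\lesssim m\ep^2\|\nabla u\|.
\end{equation}
Since $\int v=0$, we have $|\av v|\lesssim{\rm osc}\,n$. The identity
\[
\Big(\int n_\ep\Big)(\av v_\ep-\av v)=\int(n_\ep-n)v-\av v\int(n_\ep-n)
\]
then gives $|\av v_\ep-\av v|\lesssim D$. Multiplication by a function of $H^2$ is bounded on $H^1_0$ and on $H^2\cap H^1_0$. Consequently
\[
|L(v,u)|\lesssim m(D+E)\|\nabla u\|,\qquad|L(v,v^*)|\lesssim mD .
\]
Next, \eqref{Gi} and $\ep^6\sum d_i^{-1}\le\ep^2J$ give $|I_2(u)|\lesssim m\ep J^{1/2}\|\nabla u\|$. Lemma \ref{lgeo}(b), applied to $u$ and $\tau$, gives $|I_3(u)|\lesssim(1+m)\Theta^{1/2}\|\nabla u\|$. Finally, $k'$ is supported in $\bigcup B_i'$, so
\[
|I_4(u)|\lesssim\|\lambda c\|\,\|u\|+\|\lambda k'\|\,\|u\|_{\cup B_i'}+\|\lambda k''\|_{L^{6/5}}\|u\|_{L^6},\qquad|I_5(u)|\lesssim\kappa\|\nabla u\|.
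\]
Altogether,
\begin{equation}\label{Iu}
|I(u)|\lesssim\vartheta\|\nabla u\|\qquad\forall u\in H^1_0(\Om).
\end{equation}
The choice $u=\tilde w$ proves \eqref{first}.

\emph{Step 5. Proof of \eqref{second}.} We have $R(V^*)=I(v^*)-I(c^*)-I(k^*)$. By \eqref{Iu} and \eqref{kest}, $|I(k^*)|\lesssim\vartheta^2$.

The mean of $c^*$ on $B_i$ is $O(m\ep^3/d_i)$. Hence \eqref{ci}--\eqref{Gi} give
\begin{align*}
|I_1(c^*)|+|I_2(c^*)|&\lesssim m^2\ep^6\sum d_i^{-1}+m\|c^*\|\lesssim m^2\ep^2J,\\
|I_3(c^*)|+|I_5(c^*)|&\lesssim\|c^*\|+(\Theta^{1/2}+\kappa)\|\nabla c^*\|\lesssim m\ep^2+m\gamma^{-1/2}\kappa,\\
|I_4(c^*)|&\lesssim\|c+k\|\,\|\lambda c^*\|\lesssim(m\ep^2+\kappa)\,m\ep J^{1/2}.
\end{align*}
By \eqref{par}, all these terms are $O(\vartheta^2)$.

It remains to study $I(v^*)$. By \eqref{I1}, $I_1(v^*)=L(v,v^*)+O(m\ep^2)$. The field $u=v^*-v_i^*$ is solenoidal, so the integral defining $G_i(u)$ can be taken over all of $B_i\setminus\cO_i$. Since $\theta_iu-\Pi_iu$ vanishes in $\cO_i$, \eqref{cellQ} allows us to replace $\theta_iu$ by $\Pi_iu$ in this integral. Therefore
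\[
I_2(v^*)=\sum\int_{B_i\setminus\cO_i}\tau_i:\nabla\Pi_i(v^*-v_i^*)-2\mu\int_{\Om^l}e(c):e(v^*).
\]
By \eqref{kest} for $v^*$, the sum is $O(m\gamma^{-1/2}\kappa)$. Integrating by parts in $\Om$, we deduce
\begin{align*}
I_2(v^*)+I_5(v^*)&=\mu\int_\Om(c+k)\cdot\Delta v^*+2\mu\int_{\Om^s}e(c+k):e(v^*)+O(\vartheta^2)\\
&=O\big(\|c+k\|+\Theta^{1/2}\|\nabla(c+k)\|+\vartheta^2\big)=O(\vartheta^2).
\end{align*}
Interpolation gives $|\lambda|\,\|v\|_{H^1}^2\lesssim|\lambda|\,\|v\|\,\|v\|_{H^2}\le1$, and the same holds for $v^*$. As $F=0$ in $\Om^s$, Lemma \ref{lgeo}(b) yields $|I_3(v^*)|\lesssim\Theta\lesssim\vartheta^2$. Lastly, $|I_4(v^*)|\lesssim\|c+k\|\,\|\lambda v^*\|\lesssim\vartheta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f,g\in L^2(\Om^l)$, extended by zero, and put
\[
w=\cS_\ep f,\quad v=\cS f,\quad w^*=\cS_\ep g,\quad v^*=\cS g.
\]
Apply Proposition \ref{approx} to $v$ and $v^*$ with their pressures. Then $F=f$ and $R=a(V-w,\cdot)$. By \eqref{coer} and \eqref{first},
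\begin{equation}\label{energy}
\|e(V-w)\|_{\Om^l}\lesssim\vartheta X,\qquad\|e(V^*-w^*)\|_{\Om^l}\lesssim\vartheta X^*.
\end{equation}
The symmetry of $a$ gives $\int_{\Om^l}g\cdot(V-w)=R(w^*)$. Thus
\[
\int_{\Om^l}g\cdot(w-v)=-\int_{\Om^l}g\cdot(c+k)-R(V^*)+R(V^*-w^*).
\]
Using Proposition \ref{approx}, \eqref{energy} and \eqref{reg}, we conclude that
\begin{equation}\label{expan}
\int_{\Om^l}g\cdot(w-v)=-L(v,v^*)+O\big((1+m)^4\delta\,\|f\|\,\|g\|\big).
\end{equation}
The theorem follows from the bound for $L$ in \eqref{second} and from \eqref{PW}.
\end{proof}

We apply the theorem to two configurations.
\begin{itemize}
\item The \emph{periodic configuration} is that of \cite{CH}. The $x_i$ are the centres of the cubes $\ep(j+(-\frac12,\frac12)^3)$, $j\in\mathbb Z^3$, contained in $\Om$. We take $n=1$, $r\le\ep/8$ and $\ep$ small.
\item In the \emph{random configuration}, $n$ is a bounded probability density with compact support in $\Om$. The $x_i$ are independent with law $n\,dx$, $\ep=N^{-1/3}$ and $r=o(\ep^2)$.
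\end{itemize}

\begin{corollary}\label{cor}
Let $\Om$ be of class $C^2$. Assume either that $\sigma>0$ is fixed, or that $\sigma=0$ and $\gamma\le\gamma_0$. The constants below may depend on $\sigma$ or on $\gamma_0$, respectively.

\textup{(a)} In the periodic configuration, $\Err_\sigma\lesssim\min\{1,\gamma\}(\ep^2+r)+(r/\ep)^3$. In particular, $\Err_0\lesssim r/\ep$ for $\gamma\le\gamma_0$.

\textup{(b)} In the random configuration, \eqref{hyp} holds with probability tending to $1$, and $\Err_\sigma=O_P(\min\{1,\gamma\}N^{-1/2})$.
\end{corollary}

\begin{proof}
In both cases $m$ is comparable to $\min\{1,\gamma\}$.

(a) Here $d_i=\ep/2$ and $J\lesssim1$. On each cube, $n_\ep-1$ is bounded and orthogonal to affine functions. The cubes therefore contribute $O(\ep^j\|\psi\|_{H^j})$ to $\int(n_\ep-1)\psi$, for $j=1,2$. The rest of $\Om$ lies within distance $2\ep$ of $\partial\Om$. On this strip, for $\psi\in H^j\cap H^1_0$, the Poincar\'e and trace inequalities give $\int|\psi|\lesssim\ep^j\|\psi\|_{H^j}$. Hence $E\lesssim\ep$ and $D\lesssim\ep^2$.

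(b) For large $N$ and $s<\ep/2$ we have $\mathbb P(d_i<s)\lesssim s^3/\ep^3$. Thus $\min d_i\ge t\ep^2$ with probability at least $1-Ct^3$, and
\[
\mathbb E\big[d_i^{-3};\ d_i\ge t\ep^2\big]\lesssim\ep^{-3}\big(1+|\log(t\ep)|\big).
\]
This proves \eqref{hyp} and $J=O_P(\log N)$.

Let $\pi_N$ be the empirical measure of the $x_i$. Since $|\psi_i-\psi(x_i)|\lesssim\ep^{1/2}\|\nabla^2\psi\|_{B_i}$, we have
\begin{equation}\label{emp}
\Big|\int n_\ep\psi-\int\psi\,d\pi_N\Big|\lesssim\ep^2\|\nabla^2\psi\|.
\end{equation}
Dirac masses are bounded in the Hilbert space $H^2(\Om)'$. By independence, $\mathbb E\|\pi_N-n\|^2_{H^2(\Om)'}\lesssim1/N$. As $\int n_\ep=\int n$, it follows that $D=O_P(N^{-1/2})$.

To estimate $E$, let $\chi_\ep$ be an even mollifier at scale $\ep$, and split $\psi\in H^1_0(\Om)$ as $(\psi-\psi*\chi_\ep)+\psi*\chi_\ep$. The first part contributes $O(J^{1/2}\ep\|\nabla\psi\|)$. For the second part we use \eqref{emp} and
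\[
\mathbb E\|(\pi_N-n)*\chi_\ep\|^2_{H^{-1}(\R^3)}\le N^{-1}\|\chi_\ep\|_{H^{-1}(\R^3)}^2\lesssim\ep^2 .
\]
So $E^2=O_P(\ep^2\log N)$. Finally, $\eta\le m$ and $\eta\le\ep$ give $\eta^3\le m\ep^2$. Therefore
\begin{equation}\label{drand}
\delta=O_P\big(m\ep^2(\log N)^{3/2}\big),
\end{equation}
which is negligible compared with $mN^{-1/2}=m\ep^{3/2}$.
\end{proof}

\begin{remark}
For $\sigma>0$, Lemma \ref{lcell} shows that replacing $\cM$ by $0$ or by $M^\infty$ changes $\cS$ by $O(\gamma)$ or by $O(1/\gamma)$, respectively. We thus also obtain rates towards the limit equations for $\gamma=0$ and $\gamma=\infty$. Estimate \eqref{energy} is a quantitative corrector result in the energy norm of the fluid.
\end{remark}

We now allow an initial fluid velocity $v_\ep^0\in L^2(\Om^l)$, solenoidal and tangent to $\partial\Om$. We also allow an initial displacement $u_i^0\in H^1(\cO)$ and an initial velocity $u_i^1\in L^2(\cO)$ in each particle, written in the variable $y$. Put
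\[
H_0=\|v^0_\ep\|_{\Om^l}^2+\ep^3\sum_i\big(\|u_i^0\|_{H^1(\cO)}^2+\|u_i^1\|_\cO^2\big),
\]
\[
\ell[u^0,u^1](\varphi)=\int_\cO\big(\rho^su^1\cdot\varphi-\lambda^{-1}Ae(u^0):e(\varphi)\big).
\]

\begin{theorem}\label{data}
\textup{(a)} Let $\Om$ be of class $C^2$, $\sigma\ge0$ and $f=0$. Let $v$ be the function whose Laplace transform is solenoidal, lies in $H^1_0(\Om)$ and satisfies
\[
a_0(v,\varphi)=\rho^l\int_{\Om^l}v_\ep^0\cdot\varphi+\ep^3\sum_i\ell[u_i^0,u_i^1]\big(W_{\varphi_i-\av\varphi_\ep}+W^0_{\av\varphi_\ep}\big)
\]
for all solenoidal $\varphi\in H^1_0(\Om)$. Then $\|v_\ep-v\|_{\sigma,\Om^l}\lesssim(1+m)^2(\delta H_0)^{1/2}$.

\textup{(b)} Let $\Om$ be Lipschitz. Consider a sequence of configurations satisfying \eqref{hyp}, with
\[
\gamma\to\gamma_*\in[0,\infty],\qquad E\to0,\qquad N\ep^3\to\int_\Om n,\qquad J^{3/2}(\ep^2+r+\eta^3)\to0.
\]
Assume that $H_0$ is bounded, that $f_\ep\rightharpoonup f$ in $L^1(0,T;L^2(\Om))$ and that $v_\ep^0\one_{\Om^l}\rightharpoonup v^0$ in $L^2(\Om)$. Assume also that there is $(\hat u^0,\hat u^1)\in L^2(\Om;H^1(\cO)\times L^2(\cO))$ such that
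\[
\ep^3\sum_i\theta(x_i)(u_i^0,u_i^1)\rightharpoonup\int_\Om n\,\theta\,(\hat u^0,\hat u^1)\,dx\quad\text{in }H^1(\cO)\times L^2(\cO),\qquad\forall\theta\in C(\overline\Om).
\]
Extend the forces by zero for $t>T$. Then $\tilde v_\ep\rightharpoonup v$ in $L^2(0,\infty;H^1_0(\Om))$. The limit is solenoidal, and its Laplace transform is characterized by
\[
a_0(v,\varphi)=\int_\Om(f+\rho^lv^0)\cdot\varphi+\int_\Om n\,\ell[\hat u^0(x),\hat u^1(x)]\big(W_{\varphi(x)-\av\varphi}+W^0_{\av\varphi}\big)dx
\]
for all $\lambda>0$ and all solenoidal $\varphi\in H^1_0(\Om)$. The cell functions are taken at $\gamma_*$, in the sense of Lemma \ref{lcell}\textup{(c)}.
\end{theorem}

\begin{proof}
The energy identity and Lemma \ref{lgeo}(a) bound $\tilde v_\ep$ in $L^2(0,\infty;H^1_0(\Om))$ by a constant times $H_0^{1/2}$ plus the $L^1(0,T;L^2(\Om))$ norm of the force. The transform $w$ of the velocity satisfies
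\[
a(w,\varphi)=\Gamma(\varphi):=\int_\Om f_\ep\cdot\varphi+\rho^l\int_{\Om^l}v_\ep^0\cdot\varphi+\ep^3\sum\ell[u_i^0,u_i^1](\hat\varphi_i)\qquad\forall\varphi\in\cW,
\]
with $f_\ep=0$ in (a). For any pair $(v^*,p^*)$ as in Proposition \ref{approx}, we deduce
\begin{equation}\label{dual}
\int_{\Om^l}F^*\cdot w=\Gamma(V^*)-R^*(w).
\end{equation}

(a) Take $v^*=\cS g$, with $g\in L^2(\Om^l)$ of norm one. Then \eqref{dual} and the definition of $v$ give
\[
\int_{\Om^l}g\cdot(w-v)=-R^*(w)-\rho^l\int_{\Om^l}v_\ep^0\cdot(c^*+k^*).
\]
We use \eqref{cest}, \eqref{kest}, the interpolation of $L^2$ between $L^{6/5}$ and $L^6$, and the inequality $\|v^*\|_{L^\infty}\lesssim\|v^*\|^{1/4}\|v^*\|_{H^2}^{3/4}\le|\lambda|^{-1/4}X^*$. They yield
\[
\|c^*+k^*\|\lesssim X^*\Big(\frac\vartheta{1+|\lambda|}+\min\{r\kappa,|\lambda|^{-1}\}+\kappa\min\{1,|\lambda|^{-5/8}\}\Big).
\]
On every vertical line, the square of the bracket has integral $O(\vartheta^2+r\kappa)=O(\vartheta^2)$. We conclude by \eqref{first}, \eqref{reg} and the Paley--Wiener theorem.

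(b) Let $v$ be a weak limit point of $\tilde v_\ep$. It is solenoidal, because $|\Om^s|\to0$. Fix $\lambda>0$ and $\sigma=\lambda/2$. Then $m$ is bounded and $\vartheta\to0$. Apply \eqref{dual} with $p^*=0$ and a solenoidal $v^*=\varphi\in C_c^\infty(\Om)$.

By Lemma \ref{lcell}(c), the left side tends to $a_0(v,\varphi)$. On the right side, $R^*(w)\to0$ and $\|c^*+k^*\|\to0$. The force acting on $\Om^s$ contributes $O(\eta^{3/2})$. Moreover, $\max_i|\varphi_i-\varphi(x_i)|\to0$, $\av\varphi_\ep\to\av\varphi$, and the cell functions converge strongly in $H^1(\cO)$. The hypothesis on the data now gives the limit equation. It extends to all $\varphi$ by density. By coercivity and the injectivity of the Laplace transform it determines $v$, so the whole sequence converges.
\end{proof}

\section{Optimality of the estimates}

\begin{theorem}\label{opt}
Let $\Om$ be of class $C^2$ and fix $\sigma\ge0$. There is $c_0>0$, which may depend on $\sigma$, such that \textup{(a)} and \textup{(b)} hold whenever $\ep$ and $r/\ep$ are small enough.

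\textup{(a)} In the periodic configuration, for every choice of $(\cO,A,\rho^s)$,
\[
\Err_\sigma\ge c_0\big(\min\{1,\gamma\}\ep^2+(r/\ep)^3\big).
\]

\textup{(b)} If moreover $\cO=B(0,1/4)$, $A=I$ and $\rho^s(y)=1+y_2$, then
\[
\Err_\sigma\ge c_0\big(\min\{1,\gamma\}(\ep^2+r)+(r/\ep)^3\big).
\]

\textup{(c)} In the random configuration with $\gamma$ fixed, $N^{1/2}\Err_\sigma$ does not tend to zero in probability.
\end{theorem}

\begin{proof}
Since $\Err_\sigma$ is nonincreasing in $\sigma$, we may assume $\sigma>0$. By \eqref{PW}, it is enough to use one real $\lambda>\sigma$ and real functions. Constants may now depend on $\lambda$, on $\sigma$ and on the chosen test fields. The operator $\cS$ is symmetric and maps $L^2$ into $L^\infty$. By duality,
\begin{equation}\label{L1}
\|\cS(F\one_{\Om^s})\|\lesssim\|F\|_{L^1(\Om^s)}\lesssim\eta^3\|F\|_{L^\infty}.
\end{equation}
For a solenoidal $\varphi\in C_c^\infty(\Om)$ with $\av\varphi=0$, we write $F_\varphi=\lambda\rho^l\varphi-\mu\Delta\varphi+nM\varphi$, so that $\cS F_\varphi=\varphi$.

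\emph{Step 1. The term $\ep^2$.} Fix such a field $\varphi\ne0$. Let
\[
w=\cS_\ep(F_\varphi\one_{\Om^l}),\qquad\beta=\|w-\varphi\|_{\Om^l},\qquad K=\ep^3\sum b(\hat w_i,\varphi(x_i)).
\]
We compute $K$ with two test functions, both equal to $\varphi(x_i)$ in $\cO_i$.

The first is $\zeta=\sum\zeta_0((x-x_i)/\ep)\varphi(x_i)$. Here $\zeta_0$ is a smooth matrix field with solenoidal columns, supported in $B(0,1/2)$ and equal to $I$ in $B(0,1/4)$. Test the equations of $w$ and $\varphi$ with $\zeta$, move the derivatives onto $\zeta$, and subtract. Since $\|\Delta\zeta\|\lesssim\ep^{-2}$ and $\zeta$ has zero mean in each cube,
\[
K=\int_\Om M\varphi\cdot\zeta+O(\ep^{-2}\beta+\eta^3)=O(m\ep+\ep^{-2}\beta+\eta^3).
\]
The second is $\varphi-\sum\Pi_i(\varphi-\varphi(x_i))$, which differs from $\varphi$ by $O(\eta^{3/2})$ in $H^1$. As $\|\nabla\tilde w\|\lesssim1$, it gives
\[
K=\int_\Om\big(F_\varphi\cdot\varphi-\tilde w\cdot(\lambda\rho^l\varphi-\mu\Delta\varphi)\big)+O(\eta^{3/2})=\int_\Om M\varphi\cdot\varphi+O(\beta+\eta^{3/2}).
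\]
By Lemma \ref{lcell}(c), $\int M\varphi\cdot\varphi\gtrsim m$. Also $\eta^{3/2}\le\eta^{1/2}m$. Hence $\beta\gtrsim m\ep^2$, and \eqref{L1} yields
\begin{equation}\label{low1}
\Err_\sigma\ge c\,m\ep^2-C\eta^3.
\end{equation}
If $\gamma\le1$, then $m\ep^2=\eta$, and (a) follows.

\emph{Step 2. The term $\eta^3$.} Let $\gamma\ge1$, so that $\Theta\lesssim\eta^3$. Put
\[
q(x)=e_1\cdot\Big(x-\frac1N\sum x_j\Big),\qquad f=e_1\one_{\Om^l},\qquad w=\cS_\ep f,\qquad v=\cS f.
\]
The field $u=-\mathcal B(\sum q(x_i)\one_{\cO_i})$ belongs to $\cW$, and $\|\nabla u\|\lesssim\eta^{3/2}$. By Lemma \ref{lgeo}(b),
\[
a(u,u)\lesssim(1+\gamma^{-1}+\eta^{-3}\Theta)\|\nabla u\|^2\lesssim\eta^3,
\]
\[
\int_{\Om^l}f\cdot u=\sum q(x_i)\int_{\cO_i}q-\int_{\Om^s}e_1\cdot u=\sum q(x_i)\int_{\cO_i}q+O(\eta^{9/2})\gtrsim\eta^3.
\]
The Cauchy--Schwarz inequality for $a$ gives $\int f\cdot w=a(w,w)\gtrsim\eta^3$.

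On the other hand, $\int_\Om v=0$ implies
\[
\|\nabla v\|^2\lesssim\int f\cdot v=-\int_{\Om^s}e_1\cdot v\lesssim\eta^{3/2}\Theta^{1/2}\|\nabla v\|.
\]
Thus $\|\nabla v\|\lesssim\eta^3$ and $\int f\cdot v\lesssim\eta^6$. Therefore $\Err_\sigma\gtrsim\eta^3$. Together with \eqref{low1}, this proves (a).

\emph{Step 3. The term $r$.} Consider the particle in (b), and define $z\in\R^3$ by $\gamma\Phi(Z_\xi)=z\cdot\xi$. By \eqref{decay}, $|z|\lesssim1$. Test \eqref{cell} with the field equal to $y$ in $\cO$ and to $4^{-3}y/|y|^3$ outside. The exterior part is a Stokes flow with zero pressure and with traction $-4\mu\nu$ on $\partial\cO$. We obtain
\[
(4\mu\gamma+\lambda^{-1})\,\Phi(Z_\xi)=\lambda\int_\cO\rho^sW_\xi\cdot y\,dy .
\]
As $\gamma\to\infty$, Lemma \ref{lcell}(c) gives $z\cdot e_2\to\frac\lambda{4\mu}\int_\cO\rho^sW^\infty_{e_2}\cdot y$. The last integral is analytic in $\lambda>0$, and it tends to $\int_\cO y_2^2>0$ as $\lambda\to0$. So we can choose $\lambda>\sigma$ and $\gamma_1\ge1$ such that $|z\cdot e_2|\gtrsim1$ for $\gamma\ge\gamma_1$. For $\gamma\le\gamma_1$ we have $r\lesssim\ep^3$, and (b) follows from (a).

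Let $\gamma\ge\gamma_1$, and keep $q,w,v$ from Step 2. Since
\[
a(w,w)=-\int_{\Om^s}(q\dv\tilde w+e_1\cdot\tilde w),
\]
we have $\|e(w)\|_{\Om^l}\lesssim\eta^{3/2}$. Take $\varphi=(\partial_2\theta,-\partial_1\theta,0)$, with $\theta\in C_c^\infty(\Om)$ and $\int\theta=1$. Then $\int q\varphi=e_2$. Let $V$ be the approximate solution associated with $(\varphi,0)$, for which $F=F_\varphi$. By \eqref{first},
\[
\int_{\Om^l}F_\varphi\cdot w=\int_{\Om^l}\nabla q\cdot V+O(\vartheta\eta^{3/2}).
\]
Using $\|W_i\|_{\partial\cO}\lesssim1$ and $\sum q(x_i)=0$, we find
\begin{align*}
\int_{\Om^l}\nabla q\cdot V&=-\sum\int_{\partial\cO_i}qV\cdot\nu=r^2\sum q(x_i)\Phi(Z_i)+O(\eta^3)\\
&=r\ep^3\sum q(x_i)\,z\cdot\varphi_i+O(\eta^3)=r\,z\cdot e_2+O(r\ep+\eta^3).
\end{align*}
Recall that $\|v\|\lesssim\eta^3$ and $\vartheta^2\lesssim\ep^2+r+\eta^3$. Young's inequality then gives $\Err_\sigma\ge cr-C(\ep^2+\eta^3)$. Together with (a), this proves (b).

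\emph{Step 4. The random configuration.} Choose a ball in $\Om$ whose $n$-measure lies in $(0,1)$. Take a smooth solenoidal $\varphi$ supported in this ball, with $\av\varphi=0$ and $n\varphi\not\equiv0$. Such a field exists because $\av\varphi=0$ imposes only three linear conditions. Then $M\varphi\cdot\varphi$ has positive variance with respect to $n\,dx$.

Apply \eqref{expan} with $f=g=F_\varphi\one_{\Om^l}$. By \eqref{reg}, $\|\cS f-\varphi\|_{H^2}\lesssim\eta^{3/2}$. Hence \eqref{second}, \eqref{emp} and \eqref{drand} give
\[
\int_{\Om^l}f\cdot(\cS_\ep f-\cS f)=\int_\Om n\,M\varphi\cdot\varphi-\frac1N\sum_iM\varphi(x_i)\cdot\varphi(x_i)+o_P(N^{-1/2}).
\]
Statement (c) follows from the central limit theorem.
\end{proof}

\begin{remark}\label{last}
For real $\lambda$ and $\xi$, the numbers $M\xi\cdot\xi$ and $M^0\xi\cdot\xi$ are the minima of the strictly convex functional $2\mu\gamma\|e(Z)\|_{\cO^c}^2+b(\xi-Z,\xi-Z)$ over $\cV$ and over $\cV^0$. In Step 3 we found $\Phi(Z_{e_2})\ne0$. Thus $M^0\ne M$ for that particle, and the spatially nonlocal term in \eqref{eff} does occur.
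\end{remark}

\begin{remark}
Three questions are left open.
\begin{itemize}
\item We have proved that the term $r$ is needed only for a particle of variable density. This matters only in the range $\ep^2\ll r\ll\ep^{3/2}$. Outside it, Corollary \ref{cor}(a) with $\sigma>0$ is optimal for every particle.
\item For $\sigma=0$ and $\gamma\to\infty$, Theorem \ref{main} gives convergence on the whole half-line in the periodic case when $\gamma=o(\ep^{-2/5})$. We do not claim that this range is optimal.
\item We do not claim that the rate in Theorem \ref{data}(a), for arbitrary data of finite energy, is optimal.
\end{itemize}
\end{remark}

\end{document}
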